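\documentclass[a4paper,reqno,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\vfi}{\varphi}
\renewcommand{\k}{\mathtt k}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\M}{\mathcal M}

\title[Anisotropic spectral optimization without rearrangements]{Anisotropic spectral optimization in one dimension without rearrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the minimization, with respect to a sign-changing weight, of the positive principal eigenvalue of the anisotropic $p$-Laplacian on an interval. Pellacci, Pisante and Schiera proved that the optimal favourable set is an interval for every Robin parameter, and they located it under Neumann and Dirichlet conditions. We give a short and self-contained proof of their theorem. The rearrangement inequalities and their equality cases are replaced by a single competitor, obtained by reversing one monotone arc of the eigenfunction, and by a first integral of the equation.
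\end{abstract}

\maketitle

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 49K15, 34B15, 34L15.}\\
{\footnotesize \textbf{Keywords}. Indefinite weight, principal eigenvalue, anisotropic diffusion, bang-bang optimizers.}

\section{Introduction}

This note concerns the weighted eigenvalue problem
\begin{equation}\label{eq:problem}
\begin{cases}
-\big(\Phi(u')\big)'=\lambda\, m(x)|u|^{p-2}u \quad\text{in }(0,1),\\
\Phi(u'(0))=\k|u(0)|^{p-2}u(0),\qquad \Phi(u'(1))=-\k|u(1)|^{p-2}u(1),
\end{cases}
\end{equation}
where $p>1$ and $\k\in[0,+\infty]$. For $\k=+\infty$ the boundary conditions are $u(0)=u(1)=0$. The anisotropy is described by two constants $a,b>0$: writing $\xi^\pm=\max\{\pm\xi,0\}$, we set
\[
H(\xi)=a\xi^++b\xi^-,\qquad
\Phi(\xi)=\tfrac1p(H^p)'(\xi)=a^p(\xi^+)^{p-1}-b^p(\xi^-)^{p-1}.
\]
The weight varies in the class
\[
\M=\Big\{m\in L^\infty(0,1):\ -\beta\le m\le 1,\ \ |\{m>0\}|>0,\ \ \int_0^1 m\le -m_0\Big\},
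\]
where $\beta>0$ and $-1<m_0<\beta$, with the further requirement $m_0>0$ when $\k=0$.

Let $X=W^{1,p}(0,1)$ if $\k<+\infty$ and $X=W^{1,p}_0(0,1)$ if $\k=+\infty$, and let
\[
E(u)=\int_0^1H(u')^p+\k|u(0)|^p+\k|u(1)|^p,\qquad u\in X.
\]
Here and below, terms containing $\k$ are read as zero when $\k=+\infty$. The positive principal eigenvalue and its optimal value are
\begin{equation}\label{eq:Lambda}
\lambda^+(m)=\inf\bigg\{\frac{E(u)}{\int_0^1mu^p}:\ u\in X,\ u\ge0,\ \int_0^1mu^p>0\bigg\},
\qquad
\Lambda^+=\inf_{m\in\M}\lambda^+(m).
\end{equation}

In population dynamics $\lambda^+(m)$ is a survival threshold, and a minimizer in \eqref{eq:Lambda} is a best distribution of resources. For the Laplacian, the problem was posed by Cantrell and Cosner \cite{CC89,CC91}. The one-dimensional Neumann case was solved by Lou and Yanagida \cite{LY} and extended to the $p$-Laplacian in \cite{DGT}. Under Robin conditions and for $p=2$, the best interval was determined in \cite{HKL}. Lamboley, Laurain, Nadin and Privat \cite{LLNP} then used a two-sided monotone rearrangement to prove that optimal sets are intervals.

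The anisotropic problem was studied by Pellacci, Pisante and Schiera \cite{PPS}; see also \cite{Ben} for mixed boundary conditions. Our purpose is to give a simpler proof of their localization theorem \cite[Theorem 1.2]{PPS}. Its statement relies on the bang-bang property of optimal weights, that is, on the one-dimensional case of \cite[Theorem 1.1]{PPS}, so we prove that as well. Let
\[
c=\frac{\beta-m_0}{1+\beta}\in(0,1),
\]
so that $\ind A-\beta\ind{A^c}$ has integral $-m_0$ exactly when $|A|=c$.

\begin{theorem}\label{thm:main}
Let $p>1$, $a,b>0$ and $\k\in[0,+\infty]$. The infimum $\Lambda^+$ is attained, and every minimizer $m\in\M$ has a positive eigenfunction with eigenvalue $\Lambda^+$. If $\vfi$ is any such eigenfunction, then its level sets are negligible and, for some $t>0$,
\[
m=\ind D-\beta\ind{D^c}\ \text{ a.e.},\qquad D=\{x\in(0,1):\vfi(x)>t\},\qquad |D|=c.
\]
The set $D$ is an interval, and the following hold.
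\begin{enumerate}
\item Let $\k=0$. Then $D=(0,c)$ if $a>b$, and $D=(1-c,1)$ if $a<b$. If $a=b$, both these intervals are optimal and no other set is.
\item Let $\k=+\infty$. Then
\begin{equation}\label{eq:D}
D=\left(\frac{(1-c)a}{a+b},\ \frac{cb+a}{a+b}\right).
\end{equation}
\end{enumerate}
\end{theorem}

As in \cite{PPS}, the position of the interval is not determined for $0<\k<+\infty$.

The original proof uses two P\'olya inequalities for the non-even function $H$, one for the monotone rearrangement and one for the anisotropic symmetrization, and it needs the equality case of each \cite[Section 5]{PPS}. Our proof uses neither, and it does not appeal to elliptic regularity theory or to the simplicity of $\lambda^+(m)$.

The idea is that $E(\vfi)-\Lambda^+\int m\vfi^p$ vanishes separately on each of the pieces obtained by cutting $\vfi$ at critical points. Hence each piece can be multiplied by a positive constant at no cost. This allows us to reverse one piece, together with the weight, and to restore continuity by rescaling its neighbours. The resulting competitor shows, for all $\k$ at once, that $D$ is an interval, and it also selects the endpoint when $\k=0$. Formula \eqref{eq:D} comes from a first integral, which is available because an optimal weight is a function of its eigenfunction.

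Several ingredients are known. The optimality condition on $m$ is the bathtub principle \cite[Theorem 1.14]{LL}, used for the same purpose in \cite{DGT,LLNP,PPS}, and the first integral is the classical conservation of energy. In \cite{PPS} the reflection of the whole interval is used to choose the endpoint in the Neumann case, once $\vfi$ is known to be monotone. Our competitor is a local version of that reflection. For the Dirichlet problem with $m\equiv1$, Horta and Montenegro \cite{HM} also cut the eigenfunction at critical points, and they extend the outer pieces evenly to compare with the $p$-Laplacian. We have not found the reversal argument of Proposition \ref{prop:reversal} in the literature.

Section \ref{sec:pairs} establishes the existence of optimizers and the conditions they satisfy. Section \ref{sec:proof} contains the reversal argument and the proof of Theorem \ref{thm:main}. We use only weak compactness and lower semicontinuity in $W^{1,p}(0,1)$, Gronwall's lemma, and the fact that the derivative of a Lipschitz function vanishes a.e.\ on each of its level sets.

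\section{The optimal eigenvalue $\Lambda^+$}\label{sec:pairs}

Taking $m=\ind{(0,c)}-\beta\ind{(c,1)}$ and $u$ supported in $(0,c)$, we see that $0\le\Lambda^+<+\infty$. Since $E(u)\ge E(u^+)$, definition \eqref{eq:Lambda} gives
\begin{equation}\label{eq:J}
J(m,u):=E(u)-\Lambda^+\int_0^1m\,(u^+)^p\ \ge\ 0\qquad\text{for all }m\in\M,\ u\in X.
\end{equation}

\begin{definition}
We call $(m,\vfi)\in\M\times X$ an \emph{optimal pair} if $\vfi\ge0$, $E(\vfi)>0$ and $J(m,\vfi)=0$.
\end{definition}

The weight of an optimal pair is clearly a minimizer in \eqref{eq:Lambda}. To check the condition $E(\vfi)>0$ we will use the following implication, valid for $\vfi\in X$ with $\vfi\ge0$ and $\vfi\not\equiv0$:
\begin{equation}\label{eq:Epos}
\int_0^1m\le-m_0\quad\text{and}\quad\int_0^1m\vfi^p\ge0\qquad\Longrightarrow\qquad E(\vfi)>0.
\end{equation}
Indeed, if $E(\vfi)=0$, then $\vfi$ is a positive constant and $\k=0$. In that case $m_0>0$, so $\int_0^1m\vfi^p<0$.

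\begin{proposition}\label{prop:pairs}
Optimal pairs exist, $\Lambda^+>0$, and every minimizer $m$ in \eqref{eq:Lambda} belongs to an optimal pair. If $(m,\vfi)$ is an optimal pair, the following hold.
\begin{enumerate}
\item $\vfi\in C^1([0,1])$, the function $v=\Phi(\vfi')$ is Lipschitz, and
\begin{equation}\label{eq:ode}
v'=-\Lambda^+m\vfi^{p-1}\ \text{ a.e.},\qquad (\vfi v)(0)=\k\vfi(0)^p,\qquad(\vfi v)(1)=-\k\vfi(1)^p.
\end{equation}
\item $\vfi$ is a nonconstant solution of \eqref{eq:problem} with $\lambda=\Lambda^+$, and $\vfi>0$ in $(0,1)$.
\item If $\k>0$, then $\vfi'(0)>0>\vfi'(1)$. If $\k=0$, then $\vfi'(0)=\vfi'(1)=0$ and $\vfi>0$ in $[0,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a minimizing sequence $(m_n,u_n)$ for \eqref{eq:Lambda} with $\max u_n=1$. Then $0<\int_0^1m_nu_n^p\le1$, so $E(u_n)$ is bounded. Along a subsequence, $u_n\to\vfi$ uniformly and weakly in $X$, and $m_n\to m$ weakly$^*$ in $L^\infty$. In the limit we have $\vfi\ge0$, $\max\vfi=1$, $-\beta\le m\le1$, $\int_0^1m\le-m_0$ and $\int_0^1m\vfi^p\ge0$. By \eqref{eq:Epos} and the convexity of $E$,
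\[
0<E(\vfi)\le\Lambda^+\int_0^1m\vfi^p .
\]
Thus $\Lambda^+>0$ and $m\in\M$, and $(m,\vfi)$ is an optimal pair by \eqref{eq:J}. If a minimizer $m$ is given, the same argument applies with $m_n\equiv m$.

Now let $(m,\vfi)$ be any optimal pair. By \eqref{eq:J}, $\vfi$ minimizes the differentiable functional $J(m,\cdot)$ on the whole of $X$, so it is a weak solution of \eqref{eq:problem} with $\lambda=\Lambda^+$. In particular $v$ has a bounded weak derivative. Since $\Phi$ is an increasing homeomorphism of $\mathbb R$, the function $\vfi'=\Phi^{-1}(v)$ is continuous on $[0,1]$. The boundary conditions then hold pointwise, and (1) follows.

The $C^1$ function $K(s)=(p-1)\big[(s^+/a)^{p/(p-1)}+(s^-/b)^{p/(p-1)}\big]$ satisfies $K(\Phi(\xi))=(p-1)H(\xi)^p$ and $K'(\Phi(\xi))=p\xi$. Hence $H(\vfi')^p$ is Lipschitz, and
\begin{equation}\label{eq:energy}
(p-1)\big(H(\vfi')^p\big)'=p\,\vfi'v'=-\Lambda^+m\,(\vfi^p)'\qquad\text{a.e.}
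\end{equation}
By Young's inequality, $N=\vfi^p+H(\vfi')^p$ satisfies $|N'|\le LN$ for some constant $L$. As $N\not\equiv0$, Gronwall's lemma shows that $\vfi$ and $\vfi'$ have no common zero in $[0,1]$. Since $\vfi\ge0$, this gives $\vfi>0$ in $(0,1)$, and together with the boundary conditions it gives (3). Finally, $\vfi$ is nonconstant, by (3) if $\k>0$ and because $E(\vfi)>0$ if $\k=0$.
\end{proof}

\begin{proposition}\label{prop:bang}
Let $(m,\vfi)$ be an optimal pair. There exists $t>0$ such that the following hold.
\begin{enumerate}
\item The set $D=\{x\in(0,1):\vfi(x)>t\}$ has measure $c$, and $m=\ind D-\beta\ind{D^c}$ a.e.
\item With $G(s)=\max\{s^p-t^p,\ \beta(t^p-s^p)\}$, there is a constant $C$ such that
\begin{equation}\label{eq:first}
(p-1)H(\vfi')^p+\Lambda^+G(\vfi)=C\qquad\text{in }[0,1].
\end{equation}
\item All level sets of $\vfi$ are negligible.
\end{enumerate}
\end{proposition}

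\begin{proof}
Choose $t$ with $|\{\vfi>t\}|\le c\le|\{\vfi\ge t\}|$. Since $\vfi>0$ in $(0,1)$ and $c<1$, we have $t>0$. Take a set $A$ of measure $c$ with $\{\vfi>t\}\subset A\subset\{\vfi\ge t\}$, and let $\bar m=\ind A-\beta\ind{A^c}\in\M$. From $J(\bar m,\vfi)\ge0=J(m,\vfi)$ we get
\[
0\ \ge\ \int_0^1(\bar m-m)\vfi^p=\int_0^1(\bar m-m)(\vfi^p-t^p)+t^p\Big(-m_0-\int_0^1m\Big).
\]
On the right-hand side, both the first integrand and the last term are nonnegative. Therefore $m=\bar m$ a.e.\ in $\{\vfi\ne t\}$.

It follows that $(G(\vfi))'=m\,(\vfi^p)'$ a.e.\ in $\{\vfi\ne t\}$. The same identity holds a.e.\ in $\{\vfi=t\}$, where both sides vanish. Integrating \eqref{eq:energy}, we obtain (2).

Since $G\ge0$ and $\vfi$ is nonconstant, $C>0$. As $G(t)=0$, equation \eqref{eq:first} shows that $\vfi'\ne0$ on $\{\vfi=t\}$. This set is therefore finite, which proves (1). Now \eqref{eq:ode} gives $v'\ne0$ a.e., so the set $\{v=0\}=\{\vfi'=0\}$ is negligible. Since $\vfi'=0$ a.e.\ on each level set of $\vfi$, (3) follows.
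\end{proof}

\section{Proof of the main result}\label{sec:proof}

When $a\ge b$, a decreasing arc costs no more than its mirror image. The next result uses this to exclude increasing arcs between critical points, with one exception.

\begin{proposition}\label{prop:reversal}
Assume $a\ge b$, and let $(m,\vfi)$ be an optimal pair. Suppose that $0\le y<z\le1$ and
\[
\vfi'>0\ \text{ in }(y,z),\qquad\vfi'(y)=\vfi'(z)=0.
\]
Then $a=b$ and $(y,z)=(0,1)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:pairs}, the cases $y=0$ and $z=1$ can occur only if $\k=0$, and $\vfi(y)>0$ in any case. By \eqref{eq:ode} and the identity $\xi\Phi(\xi)=H(\xi)^p$,
\[
e:=H(\vfi')^p-\Lambda^+m\vfi^p=(\vfi v)'.
\]
Since $v(y)=v(z)=0$, the boundary conditions in \eqref{eq:ode} yield
\begin{equation}\label{eq:pieces}
\k\vfi(0)^p+\int_0^ye=0,\qquad\int_y^ze=0,\qquad\int_z^1e+\k\vfi(1)^p=0.
\end{equation}
Let $\rho=\vfi(z)/\vfi(y)$ and define
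\[
\tilde\vfi(x)=
\begin{cases}
\rho\,\vfi(x)&\text{if }x<y,\\
\vfi(y+z-x)&\text{if }y\le x\le z,\\
\rho^{-1}\vfi(x)&\text{if }x>z,
\end{cases}
\qquad
\tilde m(x)=
\begin{cases}
m(y+z-x)&\text{if }y\le x\le z,\\
m(x)&\text{otherwise.}
\end{cases}
\]
Then $\tilde m\in\M$. The choice of $\rho$ makes $\tilde\vfi$ continuous, so $\tilde\vfi$ is a nonnegative, nonconstant element of $X$. In $J(\tilde m,\tilde\vfi)$, the first and third quantities in \eqref{eq:pieces} are multiplied by $\rho^p$ and $\rho^{-p}$, so they remain zero. In the second, $a^p(\vfi')^p$ is replaced by $b^p(\vfi')^p$. Hence
\[
0\le J(\tilde m,\tilde\vfi)=(b^p-a^p)\int_y^z(\vfi')^p\le0 .
\]
Thus $a=b$, and $(\tilde m,\tilde\vfi)$ is an optimal pair too.

Let $t$ and $\tilde t$ be the levels that Proposition \ref{prop:bang} assigns to the two pairs. By \eqref{eq:ode},
\[
\Lambda^+\int_y^zm\vfi^{p-1}=v(y)-v(z)=0,
\]
so $m$ takes each of the values $1$ and $-\beta$ on a subset of $(y,z)$ of positive measure. The same is then true of $\tilde m$. On $[y,z]$ the function $\vfi$ is strictly increasing and $\tilde\vfi$ is strictly decreasing, so
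\[
\vfi(y)<t<\vfi(z),\qquad\tilde\vfi(y)>\tilde t>\tilde\vfi(z).
\]
By continuity and Proposition \ref{prop:bang}(1), $m\ne\tilde m$ a.e.\ in a neighbourhood of $\{y,z\}$ in $[0,1]$. But $m=\tilde m$ outside $[y,z]$. This forces $y=0$ and $z=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:pairs}, minimizers exist and have positive eigenfunctions with eigenvalue $\Lambda^+$. Let $m$ be a minimizer and let $\vfi$ be any such eigenfunction. Testing \eqref{eq:problem} with $\vfi$ gives $E(\vfi)=\Lambda^+\int_0^1m\vfi^p$, so $(m,\vfi)$ is an optimal pair by \eqref{eq:Epos}. Proposition \ref{prop:bang} then yields the assertions on $m$, on $|D|$ and on the level sets.

The change of variable $x\mapsto1-x$ maps the optimal pairs for $(a,b)$ onto those for $(b,a)$, and the remaining assertions are invariant under it. We may therefore assume $a\ge b$.

\textit{The set $D$ is an interval.}
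Let $(y,z)$ be a connected component of $\{x\in(0,1):\vfi'(x)>0\}$. Since $\vfi'$ is continuous and $\vfi'(1)\le0$, we have $\vfi'(z)=0$. If $y>0$, then also $\vfi'(y)=0$, which contradicts Proposition \ref{prop:reversal}. So every component starts at $0$, and there is $z\in[0,1]$ such that
\[
\vfi'>0\ \text{ in }(0,z),\qquad\vfi'\le0\ \text{ in }(z,1).
\]
Consequently $D$ is an interval $(d_1,d_2)$, with $d_2-d_1=c$.

\textit{Neumann case.}
If $z=0$, then $\vfi$ is nonincreasing and $D=(0,c)$. If $z>0$, then Proposition \ref{prop:reversal} applies to $(0,z)$, because $\vfi'(0)=0$. It gives $a=b$ and $z=1$, so $D=(1-c,1)$. When $a=b$, at least one of these two intervals is optimal, and by reflection so is the other.

\textit{Dirichlet case.}
Since $\vfi(0)=\vfi(1)=0<t$, we have $0<d_1<z<d_2<1$ and $\vfi(d_1)=\vfi(d_2)=t$. Outside $D$ we have $G(\vfi)=\beta(t^p-\vfi^p)$. Computing $C$ at $x=0$, we can write \eqref{eq:first} there as
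\[
H(\vfi')=h(\vfi),\qquad h(s):=\Big(H(\vfi'(0))^p+\frac{\Lambda^+\beta}{p-1}\,s^p\Big)^{1/p}>0 .
\]
Thus $a\vfi'=h(\vfi)$ in $(0,d_1)$ and $-b\vfi'=h(\vfi)$ in $(d_2,1)$. Separating variables,
\[
\frac{d_1}{a}=\int_0^t\frac{ds}{h(s)}=\frac{1-d_2}{b}.
\]
Together with $d_1+(1-d_2)=1-c$, this gives $d_1=(1-c)a/(a+b)$ and $d_2=d_1+c=(cb+a)/(a+b)$, which is \eqref{eq:D}.
\end{proof}

\end{document}
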